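\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Fat cubic Lehman matrices and their triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A square $0,1$ matrix $A$ with three ones in each row and column is a fat cubic Lehman matrix if $AB^T=J+2I$ for some square $0,1$ matrix $B$. The two classical examples come from the Fano plane and from the triangles of $K_5$. We show that there is a third one, the adjacency matrix of the Coxeter graph, and that these three are the only examples of order at most $30$. The classification rests on a decomposition of the columns relative to a fixed row. We also prove that, in any order, only the two classical examples contain a triangle. It follows that the conjectured list of fat cores of minimally nonideal matrices is complete for matrices in which every row has three ones.
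\end{abstract}

\section{Introduction}

This paper concerns the equation $AB^T=J+kI$ for square $0,1$ matrices $A$ and $B$, where $J$ is the all-ones matrix and $k$ is a positive integer. We first explain how it arises in integer programming.

A $0,1$ matrix $M$ is \textit{ideal} if its set covering polyhedron
\[ Q(M)=\{x \mid x\geq 0,\ Mx\geq \one\} \]
has only integral vertices. Lehman \cite{Lehman} described the \textit{minimally nonideal} matrices (see Definition~\ref{mni}). Apart from one degenerate family, the rows of least weight of such a matrix form a square matrix $A$, its \textit{core}, which solves the above equation. For this reason the solutions $A$ are called \textit{Lehman matrices}. Following Cornu\'ejols, Guenin and Tun\c{c}el \cite{CGT}, one calls $A$ \textit{thin} if $k=1$ and \textit{fat} if $k\geq 2$.

Thin Lehman matrices are plentiful, and fat ones are much harder to find. The standard fat examples come from projective planes and from Moore graphs of diameter $2$. Three of them are known to be cores: the incidence matrix $F_7$ of the Fano plane, the triangle-edge incidence matrix $T_{10}$ of $K_5$, and the matrix $B$ that belongs to $A=T_{10}$. This list is expected to be complete, see \cite{CGT,MPR}.

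\begin{conjecture}\label{fatconj}
Up to permutations of rows and columns, these three matrices are the only fat cores of minimally nonideal matrices.
\end{conjecture}

A fat Lehman matrix has at least three ones per row, so the first case to consider is the \textit{cubic} one, with exactly three. L\"utolf and Margot \cite{LM} and later Mayhew, Pivotto and Royle \cite{MPR} studied cubic Lehman matrices by computer, the latter up to order $20$. Their catalogues contain hundreds of thin matrices, but as far as we know $F_7$ and $T_{10}$ are the only fat cubic ones in the literature. Abdi and Guenin \cite{AG} proved that the lines of the Fano plane and the odd circuits of $K_5$ form the only minimally nonideal \textit{binary} clutters with a member of size three. Their cores are again $F_7$ and $T_{10}$. These results leave the following problem open.

\begin{question}\label{mainquestion}
Are $F_7$ and $T_{10}$ the only fat cubic Lehman matrices\,?
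\end{question}

In Section~\ref{coxeter} we show that the answer is negative: the adjacency matrix of the Coxeter graph is an example of order $28$. Section~\ref{structure} contains our main tool, a decomposition of an arbitrary fat cubic Lehman matrix relative to one of its rows (see Theorem~\ref{decomposition}). In Section~\ref{classification} we deduce that every example other than $F_7$ and $T_{10}$ is triangle-free and has order at least $28$, and that the example of order $28$ is unique (see Theorem~\ref{main}). In Section~\ref{uniform} we prove Conjecture~\ref{fatconj} for minimally nonideal matrices all of whose rows have three ones. None of the proofs uses a computer. We do not settle the conjecture in general, nor do we classify the examples of order greater than $30$. Section~\ref{questions} discusses what remains.

\section{Notation and preliminaries}

Two matrices are \textit{isomorphic} if they differ by permutations of rows and columns. A general reference for ideal matrices is \cite{Cornuejols}.

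\subsection{Lehman matrices and minimally nonideal matrices}

\begin{definition}
An $n\times n$ matrix $A$ with entries $0,1$, having $r\geq 2$ ones in each row and each column, is a \textit{Lehman matrix} of \textit{order} $n$ if
\[ AB^T=J+kI \]
for some $n\times n$ matrix $B$ with entries $0,1$ and some integer $k\geq 1$. It is \textit{fat} if $k\geq 2$ and \textit{cubic} if $r=3$.
\end{definition}

The next lemma goes back to Bridges and Ryser \cite{BR}. It has a short proof here because regularity is part of our definition.

\begin{lemma}\label{commute}
A Lehman matrix $A$ is invertible and satisfies $B^TA=J+kI$. Every row and column of $B$ has $s=(n+k)/r$ ones, and $k\leq r-1$.
\end{lemma}

\begin{proof}
Since $J+kI$ is invertible, so is $A$, and $B^T=A^{-1}(J+kI)$. From $AJ=JA=rJ$ we see that $A$ commutes with $B^T$ and that $B^TJ=JB^T=sJ$. The diagonal entries of $AB^T$ are at most $r$.
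\end{proof}

\begin{definition}\label{mni}
Let $M$ be a $0,1$ matrix in which no row dominates another. Then $M$ is \textit{minimally nonideal} if it is not ideal, while $Q(M)\cap\{x_p=c\}$ has only integral vertices for every column $p$ and every $c\in\{0,1\}$. It is \textit{degenerate} if it is isomorphic to the incidence matrix of the sets $\{1,\ldots,t\},\{0,1\},\ldots,\{0,t\}$ for some $t\geq 2$.
\end{definition}

In Section~\ref{uniform} we will need the following part of Lehman's theorem \cite{Lehman}, see also \cite[Ch.\ 4]{Cornuejols}.

\begin{theorem}\label{lehman}
The rows with the least number of ones of a nondegenerate minimally nonideal matrix form a Lehman matrix, called its core.
\end{theorem}

\subsection{Points, lines and mates}

From now on $A$ is a fat cubic Lehman matrix. By Lemma~\ref{commute} we have
\[ k=2 \qquad\text{and}\qquad n=3s-2, \]
and we will reuse the letter $k$ as an index. We call the columns of $A$ \textit{points} and write $V$ for the set of points. The supports of the rows of $A$ are the \textit{lines}. The \textit{mate} $B(\ell)\subset V$ of a line $\ell$ is the support of the corresponding row of $B$. The equations $AB^T=J+2I$ and $B^TA=J+2I$ translate as follows.
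\begin{itemize}
\item[(M1)] Every line is contained in its own mate and meets the mate of every other line in exactly one point.
\item[(M2)] For distinct points $p$ and $y$, exactly one of the three lines through $p$ has $y$ in its mate.
\end{itemize}
By (M1), two distinct lines share at most one point. Two distinct points on a common line are \textit{neighbours}. A \textit{triangle} consists of three lines, its \textit{sides}, which meet pairwise in three distinct points, its \textit{vertices}.

\begin{example}\label{classical}
We describe the two classical matrices in these terms.
\begin{itemize}
\item[(1)] For $F_7$ the points and lines are those of the Fano plane. Every line is its own mate.
\item[(2)] For $T_{10}$ the points are the edges of $K_5$ and the lines are its $3$-cycles. The mate of $\{12,13,23\}$ is $\{12,13,23,45\}$. This is the Desargues configuration.
\end{itemize}
Both contain triangles.
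\end{example}

For $x:V\to\mathbb{R}$ and $S\subset V$ we put $x(S)=\sum_{p\in S}x(p)$, and we write $\one_S$ for the indicator function of $S$. Applying $B^TA=A^TB=J+2I$ to $x$ gives two inversion formulas.

\begin{lemma}\label{inversion}
For every function $x:V\to \mathbb{R}$ we have
\begin{align}
\sum_{m} x(m)\,\one_{B(m)} &= 2x+x(V)\one, \label{inv1}\\
\sum_{m} x(B(m))\,\one_{m} &= 2x+x(V)\one, \label{inv2}
\end{align}
where $m$ runs over all lines.
\end{lemma}

We will also use that a function with sum $0$ on every line vanishes, since $A$ is invertible.

\begin{corollary}\label{pasch}
The three points on the sides of a triangle that are not vertices form a line.
\end{corollary}

\begin{proof}
The set $T$ of these points is the symmetric difference of three lines. By (M1) it meets every mate in an odd number of points. We apply (\ref{inv2}) to $\one_T$ and subtract $\sum_m\one_m=3\cdot\one$ to obtain
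\[ \sum_m \bigl(|T\cap B(m)|-1\bigr)\,\one_m=2\cdot\one_T. \]
All coefficients on the left are nonnegative. A line with positive coefficient is therefore contained in $T$, and so equals $T$.
\end{proof}

\section{The Lehman matrix of the Coxeter graph}\label{coxeter}

In this section we answer Question~\ref{mainquestion}.

\begin{definition}
The \textit{Coxeter graph} has the $28$ vertices $a_i,b_i,c_i,h_i$ with $i\in\mathbb{Z}/7\mathbb{Z}$, and the edges
\[ a_ia_{i+1},\quad b_ib_{i+2},\quad c_ic_{i+3},\quad h_ia_i,\quad h_ib_i,\quad h_ic_i. \]
We denote its adjacency matrix by $C_{28}$.
\end{definition}

This graph is distance-regular with intersection array $\{3,2,2,1;1,1,1,2\}$, see \cite[\S 12.3]{BCN}. In other words, it has diameter $4$, and for any vertex $v$ the neighbours of a vertex at distance $d$ from $v$ are distributed as follows:
\[
\begin{array}{l|ccccc}
d & 0&1&2&3&4\\ \hline
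\text{neighbours at distance } d-1 \text{ from } v & 0&1&1&1&2\\
\text{neighbours at distance } d \text{ from } v & 0&0&0&1&1\\
\text{neighbours at distance } d+1 \text{ from } v & 3&2&2&1&0
\end{array}
\]

\begin{theorem}\label{existence}
The matrix $C_{28}$ is a fat cubic Lehman matrix.
\end{theorem}

\begin{proof}
Let $S_v$ be the set of vertices at distance $0$, $1$ or $4$ from $v$, and let $B$ be the matrix with rows $\one_{S_v}$. The entry of $C_{28}B^T$ in position $(w,v)$ counts the neighbours of $w$ in $S_v$. It equals $3$ if $w=v$. If $w$ has distance $1,2,3$ or $4$ from $v$, then by the table $w$ has exactly one neighbour in $S_v$, lying at distance $0,1,4$ or $4$ from $v$, respectively. Hence $C_{28}B^T=J+2I$.
\end{proof}

\begin{remark}
The theorem can also be checked from the list of edges. The graph has the automorphism which adds $1$ to all indices, and the automorphism
\[ a_i\mapsto b_{2i},\quad b_i\mapsto c_{2i},\quad c_i\mapsto a_{2i},\quad h_i\mapsto h_{2i}. \]
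So it is enough to inspect the two sets
\begin{align*}
S_{h_0}&=\{h_0,\ a_0,\ a_{\pm3},\ b_0,\ b_{\pm1},\ c_0,\ c_{\pm2}\},\\
S_{a_0}&=\{h_0,\ h_{\pm3},\ a_0,\ a_{\pm1},\ b_{\pm3},\ c_{\pm2}\}.
\end{align*}
\end{remark}

\section{The decomposition relative to a line}\label{structure}

By (M2), the mates of the three lines through a point $p$ colour the remaining points with three colours. In this section we compare the colourings that belong to the three points of a line. They share one colour class, and we will see that its complement falls into three connected pieces. These are analogous to Kempe chains in graph colouring.

Fix a line $\ell=\{p_1,p_2,p_3\}$ and put
\[ D=B(\ell)\setminus\ell,\qquad W=V\setminus B(\ell). \]
Let $\ell_i^+$ and $\ell_i^-$ be the two other lines through $p_i$. We call these six lines \textit{near}, and the lines disjoint from $\ell$ \textit{far}. By (M1), a near line has one point in $\ell$ and two in $W$, while a far line has one point in $D$ and two in $W$. Throughout, $\{i,j,k\}=\{1,2,3\}$, and a sign $\e$ is identified with $\pm1$.

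\begin{theorem}\label{decomposition}
Assume that $A$ is not isomorphic to $F_7$. For a suitable choice of the labels $\pm$ on the near lines, there is a partition of $W$ into six sets $U_1^{\pm},U_2^{\pm},U_3^{\pm}$ with the following properties.
\begin{itemize}
\item[(1)] We have $\ell_i^{\e}=\{p_i,\,y_{ij}^{\e},\,y_{ik}^{\e}\}$ with $y_{ij}^{\e}\in U_j^{\e}$ and $y_{ik}^{\e}\in U_k^{\e}$.
\item[(2)] Every far line joins a point of $U_k^+$ to a point of $U_k^-$ for some $k$.
\item[(3)] The sets $U_k^+$ and $U_k^-$ have the same cardinality $u_k\geq 1$, and
\[ n=3(u_1+u_2+u_3)+1. \]
\item[(4)] The bipartite graph $G_k$ on $U_k^+\cup U_k^-$ whose edges are given by the far lines is connected.
\end{itemize}
\end{theorem}

\begin{proof}
By (M2), the mates $B(\ell_i^+)$ and $B(\ell_i^-)$ avoid $B(\ell)\setminus\{p_i\}$, and every point of $W$ lies in exactly one of them. We say that $y\in W$ has \textit{type} $t=(t_1,t_2,t_3)\in\{\pm\}^3$ if $y\in B(\ell_i^{t_i})$ for all $i$, and we write $W_t$ for the set of points of type $t$. Then (M1) gives:
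\begin{itemize}
\item[(i)] the two points of $W$ on a far line have opposite types,
\item[(ii)] the types of the two points of $W$ on $\ell_i^{\e}$ have $i$-th coordinate $\e$ and differ in both other coordinates.
\end{itemize}
By (ii), the product $t_jt_k$ takes the same value $\pi_i^{\e}$ on the two points of $W\cap\ell_i^{\e}$. Moreover, $\ell_i^{\e}$ meets $W_t$ if and only if $t_i=\e$ and $t_jt_k=\pi_i^{\e}$, and then it does so in one point.

Let $e_t$ be the number of near lines meeting $W_t$. Counting the far lines between $W_t$ and $W_{-t}$ from both ends yields
\begin{equation}\label{balance}
3|W_t|-e_t=3|W_{-t}|-e_{-t}.
\end{equation}
Call the index $i$ \textit{crossed} if $\pi_i^+\neq\pi_i^-$. For a crossed index $i$, one of the lines $\ell_i^{\pm}$ meets $W_t$ precisely when $t_1t_2t_3=\pi_i^+$. For any other index the condition is $t_jt_k=\pi_i^+$, which is the same for $t$ and $-t$. Therefore
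\[ e_t-e_{-t}=t_1t_2t_3\sum_{i\text{ crossed}}\pi_i^+. \]
This number is divisible by $3$. So either no index is crossed, or all three are crossed and $\pi_1^+=\pi_2^+=\pi_3^+=:\pi$.

Consider the second case. All points of $W$ on near lines then satisfy $t_1t_2t_3=\pi$. Let $x$ be $-1$ on $D$, let it be $1$ on the points of $W$ with $t_1t_2t_3=-\pi$, and let it be $0$ elsewhere. Using (i), we see that $x$ has sum $0$ on every line. Hence $x=0$, so $D=\emptyset$, $s=3$ and $n=7$. As every point has six neighbours, any two points lie on a line, and we have the Fano plane. This was excluded.

So no index is crossed, and we write $\pi_i=\pi_i^{\pm}$. Exchanging the labels of $\ell_i^+$ and $\ell_i^-$ preserves $\pi_i$ and reverses $\pi_j$ and $\pi_k$. We can thus arrange that $\pi_1=\pi_2=\pi_3$. Suppose that the common value is $+$. Take $t=(-,+,+)$ and $x=\one_{W_t}-\one_{W_{-t}}$. Then $x(\ell_1^-)=1$, $x(\ell_1^+)=-1$, and all other line sums vanish. In particular $x(V)=0$, and (\ref{inv1}) reads
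\[ 2x=\one_{B(\ell_1^-)}-\one_{B(\ell_1^+)}. \]
The right hand side is odd on the nonempty set $W$, a contradiction. We conclude that $\pi_1=\pi_2=\pi_3=-$.

For $t=(+,+,+)$, no near line meets $W_t$ or $W_{-t}$. So $\one_{W_t}-\one_{W_{-t}}$ has sum $0$ on every line, and both sets are empty. We name the six remaining sets by
\[ U_k^{\e}=W_t \qquad\text{for } t_i=t_j=\e,\ t_k=-\e. \]
Statements (1) and (2) now follow from (ii) and (i). For these six types $e_t=2$, so (\ref{balance}) gives $|U_k^+|=|U_k^-|$. Finally $2(u_1+u_2+u_3)=n-s=2s-2$, which proves (3).

For (4), let $K$ be the vertex set of a component of $G_k$. Let $x$ be $\e$ on $K\cap U_k^{\e}$ and $0$ outside $K$. The only lines on which $x$ can have a nonzero sum are $\ell_i^{\pm}$ and $\ell_j^{\pm}$. Evaluating (\ref{inv1}) at $p_k$ gives $x(V)=0$. Evaluating it at $p_i$ gives
\[ x(\ell_i^+)+x(\ell_i^-)=0, \]
so $K$ contains both or neither of $y_{ik}^+,y_{ik}^-$. Evaluating it at a point of $K$, say in $U_k^{\e}$, gives
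\[ x(\ell_i^{\e})+x(\ell_j^{\e})=2\e, \]
so $y_{ik}^{\e}\in K$. Thus every component contains $y_{ik}^+$, and there is only one.
\end{proof}

\section{Triangles and matrices of small order}\label{classification}

We now use the graphs $G_k$ to classify the matrices that contain a triangle, and then the smallest ones that do not.

\begin{theorem}\label{main}
Let $A$ be a fat cubic Lehman matrix of order $n$.
\begin{itemize}
\item[(1)] If $A$ contains a triangle, then it is isomorphic to $F_7$ or $T_{10}$.
\item[(2)] If $A$ contains no triangle, then $n\geq 28$, with equality if and only if $A$ is isomorphic to $C_{28}$.
\end{itemize}
In particular, up to isomorphism there are exactly three fat cubic Lehman matrices of order at most $30$.
\end{theorem}

The proof is divided into three propositions. We keep the notation of Theorem~\ref{decomposition}.

\begin{proposition}\label{withtriangle}
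If $A$ contains a triangle and is not isomorphic to $F_7$, then it is isomorphic to $T_{10}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{collapse}
y_{ik}^{\e}=y_{jk}^{\e}\quad\Longrightarrow\quad u_k=1.
\end{equation}
Call this point $y$. It lies on $\ell_i^{\e}$, on $\ell_j^{\e}$ and on one far line $m$. Let $x$ be $1$ on $U_k^{-\e}$, let it be $-1$ on $U_k^{\e}\setminus\{y\}$, and let it be $0$ elsewhere. Then $x(V)=1$, and $x$ has sum $1$ on $\ell_i^{-\e},\ell_j^{-\e},m$ and sum $0$ on all other lines. By (\ref{inv1}) the function $2x+\one$ is nonnegative. Hence $U_k^{\e}=\{y\}$, as claimed.

Now choose for $\ell$ a side of a triangle. The other two sides are near lines, say through $p_1$ and $p_2$, which meet in a point of $W$. By Theorem~\ref{decomposition} (1) they are $\ell_1^{\e}$ and $\ell_2^{\e}$ for some $\e$, and $y_{13}^{\e}=y_{23}^{\e}$. Corollary~\ref{pasch} shows that $\{p_3,y_{12}^{\e},y_{21}^{\e}\}$ is a line. It can only be $\ell_3^{\e}$, so $y_{12}^{\e}=y_{32}^{\e}$ and $y_{21}^{\e}=y_{31}^{\e}$.

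By (\ref{collapse}) we get $u_1=u_2=u_3=1$. Thus $n=10$ and $D$ is a single point. Identify $p_k$ with the edge $ij$ of $K_5$, the points of $U_k^+$ and $U_k^-$ with the edges $k4$ and $k5$, and the point of $D$ with the edge $45$. The ten lines then become the ten $3$-cycles.
\end{proof}

\begin{proposition}\label{lower}
If $A$ contains no triangle, then $u_k\geq3$ for every line $\ell$ and every $k$. Consequently $n\geq28$.
\end{proposition}

\begin{proof}
In the absence of triangles, a point of $W$ lies on at most one near line. So $y_{ik}^+$ lies on two far lines and has two distinct neighbours in $U_k^-$. Neither of them is $y_{ik}^-$, since a far line through $y_{ik}^+$ and $y_{ik}^-$ would form a triangle with $\ell_i^+$ and $\ell_i^-$. Hence $u_k\geq3$, and Theorem~\ref{decomposition} (3) gives the bound on $n$.
\end{proof}

\begin{proposition}\label{unique}
Up to isomorphism there is at most one fat cubic Lehman matrix of order $28$.
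\end{proposition}

\begin{proof}
By the two previous propositions, such a matrix has no triangle and $u_1=u_2=u_3=3$ for every line $\ell$. Write
\[ U_k^{\e}=\{y_{ik}^{\e},\,y_{jk}^{\e},\,z_k^{\e}\}. \]
In $G_k$, the point $z_k^{\e}$ has degree $3$, while $y_{ik}^{\e}$ has degree $2$ and is not adjacent to $y_{ik}^{-\e}$. This determines $G_k$. Its seven far lines are
\begin{align*}
\alpha_{ik}^{\e}=\alpha_{jk}^{-\e} &\quad\text{through } y_{ik}^{\e}\text{ and }y_{jk}^{-\e} &&\text{(two lines)},\\
\beta_{ik}^{\e} &\quad\text{through } y_{ik}^{\e}\text{ and }z_k^{-\e} &&\text{(four lines)},\\
\gamma_k &\quad\text{through } z_k^{+}\text{ and }z_k^{-} &&\text{(one line)}.
\end{align*}
For a far line $m$ let $d(m)$ be its point in $D$. We have $|D|=s-3=7$, and it remains to find out which far lines share their point in $D$. We will use two rules.

\medskip
\noindent (R1) \textit{If two distinct lines of the same graph $G_k$ meet in $D$, then both are $\alpha$-lines.}

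\medskip
Indeed, suppose that one of them contains $z_k^{\e}$. The other contains a point of $U_k^{-\e}$, and this point is a neighbour of $z_k^{\e}$. A common point in $D$ would produce a triangle.

For the second rule, let $m$ and $m'$ be distinct lines through a point $p$. Call $q\in m\setminus\{p\}$ and $q'\in m'\setminus\{p\}$ \textit{linked at $p$} if they have a common neighbour other than $p$.

\medskip
\noindent (R2) \textit{Being linked at $p$ is a bijection between $m\setminus\{p\}$ and $m'\setminus\{p\}$.}

\medskip
Since the above description holds for every line, it suffices to check this for $m=\ell$ and $m'=\ell_i^{\e}$. Let $w\neq p_i$ be a common neighbour of $p_j$ and $q'\in\ell_i^{\e}\setminus\{p_i\}$. No point of $W$ lies on two near lines. So $w\neq p_k$, the point $w$ lies on $\ell_j^+$ or $\ell_j^-$, and the line through $q'$ and $w$ is far. This forces $q'=y_{ik}^{\e}$ and $w=y_{jk}^{-\e}$, and these two points are indeed neighbours. Thus $p_j$ is linked only to $y_{ik}^{\e}$, and likewise $p_k$ only to $y_{ij}^{\e}$.

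\medskip
We begin with the $\beta$-lines and claim that
\begin{equation}\label{beta}
d(\beta_{ik}^{\e})=d(\beta_{ij}^{-\e}).
\end{equation}
By (R2) at $p_i$, the point $y_{ik}^{\e}$ has a common neighbour $w\neq p_i$ with some $y'\in\ell_i^{-\e}\setminus\{p_i\}$. As there are no triangles, $w$ is joined to both by far lines. If $w$ were in $W$, it would belong to a set with upper index $-\e$ and also to one with upper index $\e$. So $w\in D$.

If $w$ lay on $\alpha_{ik}^{\e}$, then at $y_{ik}^{\e}$ the point $p_i$ would be linked both to $y_{jk}^{-\e}$, through $p_j$, and to $w$, through $y'$. This contradicts (R2), so $w=d(\beta_{ik}^{\e})$. In the same way $w$ lies on the $\beta$-line through $y'$. By (R1) we have $y'\neq y_{ik}^{-\e}$. Hence $y'=y_{ij}^{-\e}$, which proves (\ref{beta}).

Next we turn to the $\alpha$-lines. At $y_{ik}^{\e}$, the point $p_i$ is linked to $d(\beta_{ik}^{\e})$. By (R2), the points $y_{ij}^{\e}$ and $z_k^{-\e}$ have a common neighbour $w\neq y_{ik}^{\e}$. All neighbours of $z_k^{-\e}$ lie in $U_k^{\e}\cup D$, and the only neighbour of $y_{ij}^{\e}$ in $U_k^{\e}$ is $y_{ik}^{\e}$. So $w\in D$, and $w$ lies on one of the lines $\beta_{ik}^{\e},\beta_{jk}^{\e},\gamma_k$ through $z_k^{-\e}$. The first of these would give a triangle with side $\ell_i^{\e}$. Moreover, $w$ differs from $d(\beta_{ij}^{\e})=d(\beta_{ik}^{-\e})$ by (R1), and so $w=d(\alpha_{ij}^{\e})$. We have shown that
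\[ d(\alpha_{ij}^{\e})\ \text{ lies on }\ \beta_{jk}^{\e}\ \text{ or on }\ \gamma_k. \]
Apply this to both names of the line $\alpha_{ij}^+=\alpha_{kj}^-$. In view of (\ref{beta}), either
\begin{equation}\label{alpha}
d(\alpha_{ij}^+)=d(\beta_{jk}^+)=d(\beta_{ji}^-),
\end{equation}
or the point $w=d(\alpha_{ij}^+)$ lies on both $\gamma_k$ and $\gamma_i$.

Suppose that the second alternative holds, and put $w'=d(\beta_{ik}^+)=d(\beta_{ij}^-)$. At $z_k^-$, the points $z_k^+$ and $y_{ik}^+$ are linked through $y_{jk}^-$. By (R2), $w$ and $w'$ have a common neighbour other than $z_k^-$. The neighbours of $w$ are
\[ y_{ij}^+,\quad y_{kj}^-,\quad z_i^{\pm},\quad z_k^{\pm}, \]
whereas the lines $\beta_{ik}^+$ and $\beta_{ij}^-$ supply the neighbours $y_{ik}^+,z_k^-,y_{ij}^-,z_j^+$ of $w'$. So the common neighbour lies on the third line through $w'$. This line belongs to $G_i$ by (R1), and hence it contains $z_i^+$ or $z_i^-$. It is not $\gamma_i$, because $d(\gamma_i)=w\neq w'$. It is not a $\beta$-line either, because (\ref{beta}) would then give a fourth line through $w'$. This is a contradiction.

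Thus (\ref{alpha}) holds for all six orderings $(i,j,k)$. It describes six points of $D$, together with the three lines through each of them. The lines $\gamma_1,\gamma_2,\gamma_3$ must pass through the seventh point, and all incidences are determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (1) is Proposition~\ref{withtriangle}. Statement (2) follows from Propositions~\ref{lower} and~\ref{unique} together with Theorem~\ref{existence}. The orders $29$ and $30$ do not occur because $n=3s-2$.
\end{proof}

\section{Minimally nonideal matrices with a fat cubic core}\label{uniform}

In this section we return to Conjecture~\ref{fatconj}. The connectedness of the graphs $G_k$ lets us find an odd cycle that obstructs integrality, whatever the order of the matrix.

\begin{proposition}\label{fractional}
Let $A$ be a fat cubic Lehman matrix without triangles. Then $Q(A)$ has a nonintegral vertex with a zero coordinate. In particular, $A$ is not minimally nonideal.
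\end{proposition}

\begin{proof}
Fix a line $\ell$ and apply Theorem~\ref{decomposition}. Put
\[ X=D\cup\{y_{12}^+,\,y_{12}^-\},\qquad Y=U_3^+\cup U_3^-\cup\{p_1\}. \]
Let $F$ be the face of $Q(A)$ on which the coordinates in $X$ vanish and on which $\ell_1^+$, $\ell_1^-$ and all far lines of $G_3$ have sum $1$.

We claim that $F$ contains the function $x$ which is $0$ on $X$, $\frac12$ on $Y$ and $1$ elsewhere. Each of the lines just listed has one point in $X$ and two in $Y$. Every other line has a point where $x=1$. For $\ell$ and the remaining near lines, this is $p_2$ or $p_3$. For a far line of $G_1$, either of its points in $W$ will do. A far line of $G_2$ cannot contain both $y_{12}^+$ and $y_{12}^-$, as there are no triangles. This proves the claim.

An integral point of $F$ would take the values $0$ and $1$ at the two ends of each edge of $G_3$, and also on each of the pairs $\{p_1,y_{13}^+\}$ and $\{p_1,y_{13}^-\}$. Since $G_3$ is connected and bipartite, it contains a path of odd length from $y_{13}^+$ to $y_{13}^-$. Together with these two pairs the path forms an odd cycle, so no such point exists. The nonempty face $F$ lies in the nonnegative orthant and hence has a vertex, which is as required.
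\end{proof}

\begin{theorem}\label{uniformtheorem}
Let $M$ be a nondegenerate minimally nonideal matrix whose core $A$ is fat and cubic. Then one of the following holds:
\begin{itemize}
\item[(1)] $A$ is isomorphic to $F_7$ or $T_{10}$,
\item[(2)] $A$ contains no triangle, $A$ is isomorphic to $C_{28}$ or has order at least $31$, and $M$ has a row with more than three ones.
\end{itemize}
\end{theorem}

\begin{proof}
If (1) fails, then the statements about $A$ in (2) follow from Theorem~\ref{main}. Proposition~\ref{fractional} shows that $M\neq A$, so $M$ has a row outside its core.
\end{proof}

A minimally nonideal matrix with three ones in every row is nondegenerate, and by Theorem~\ref{lehman} it equals its core. So we obtain the following case of Conjecture~\ref{fatconj}.

\begin{corollary}
Let $M$ be a minimally nonideal matrix with three ones in every row. If its core is fat, then $M$ is isomorphic to $F_7$ or $T_{10}$.
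\end{corollary}

\begin{remark}
The corollary and the theorem of Abdi and Guenin \cite{AG} cover different situations. They allow rows of larger weight but require the clutter to be binary. We make no parity assumption but restrict the weights of all rows.
\end{remark}

\section{Questions for further study}\label{questions}

Proposition~\ref{fractional} shows that $C_{28}$ is not minimally nonideal. It does not exclude that $C_{28}$ becomes minimally nonideal when suitable rows of larger weight are added.

\begin{question}
Is $C_{28}$ the core of a minimally nonideal matrix\,?
\end{question}

A positive answer would disprove Conjecture~\ref{fatconj}. By Theorem~\ref{uniformtheorem}, a negative answer would prove it for cubic cores of order at most $30$.

For every line, the triple $(u_1,u_2,u_3)$ equals $(1,1,1)$ in $T_{10}$ and $(3,3,3)$ in $C_{28}$. Our arguments bound these numbers only from below. By Theorem~\ref{decomposition} (3), an upper bound would answer the first part of our last question.

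\begin{question}
Are there only finitely many fat cubic Lehman matrices\,? Is there one that is not isomorphic to $F_7$, $T_{10}$ or $C_{28}$\,?
\end{question}

\end{document}
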